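\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}

\title{Branched Covers With Prescribed Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for every prime power $q$, every closed orientable 3-manifold is a $(q+1)$-fold cover of the 3-sphere, branched over a link, with monodromy group $\PGL_2(q)$. The case $q=2$ is the theorem of Hilden, Hirsch, and Montesinos. Taking the manifold to be the 3-sphere shows that the finiteness conjectured by Guralnick and Thompson, and known in dimension two, fails in dimension three. We also prove that every homology sphere is a $p$-fold irregular dihedral cover of a knot for every odd prime $p$.
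\end{abstract}

\section{Introduction}\label{introduction}

Few groups occur as the monodromy group of a branched cover of the 2-sphere by itself. For regular covers they are the finite rotation groups. For arbitrary covers, Guralnick and Thompson \cite{GT} conjectured in 1990, and Frohardt and Magaard \cite{FM} completed the proof in 2001, that only finitely many simple groups besides the cyclic and alternating groups appear as composition factors.

In dimension three, the regular case is just as rigid. Hoste and Shanahan \cite{HS} showed that the $n$-quandle $Q_n(L)$ of a link $L$ is finite exactly when the $n$-fold cyclic branched cover of $L$ has finite fundamental group, and they obtained the list of such links from the classification of spherical orbifolds. These are the branch sets of the regular covers $\Sp^3\to\Sp^3$ with branching index $n$. The groups are subgroups of ${\rm SO}(4)$, so the only possible nonabelian composition factor is $A_5$. In this article we ask what remains of this rigidity for irregular covers. In the language of quandles, we pass from links whose $n$-quandle is finite to links colored by a given finite $n$-quandle, and ask when the associated cover can have finite fundamental group. We find that, for a large class of groups, homology is the only obstruction, and that for the groups $\PGL_2(q)$ the cover can be any 3-manifold at all.

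The model for the second statement is the theorem of Hilden \cite{Hi}, Hirsch \cite{Hr}, and Montesinos \cite{Mo} that every closed orientable 3-manifold is a 3-fold irregular cover of $\Sp^3$, branched over a knot. This extends to the symmetric groups by adding trivial sheets. It does not extend to the larger dihedral groups: Chumillas and Montesinos \cite{CM} showed that the first homology of a $p$-fold irregular dihedral cover is a module over $\Z[2\cos(2\pi/p)]$. Their obstruction says nothing about homology spheres.

We now give the definitions needed to state our results. All 3-manifolds are smooth and oriented, and homology spheres are integral. Let $G$ be a transitive group of permutations, acting on the right, of a set $\Omega$ with $d\ge 3$ elements. A {\it branching type} is a list $X_1,\dots,X_r$ of nontrivial conjugacy classes of $G$, repetitions allowed, whose union $X$ generates $G$. We use $X$ for the type as well. Let $L=K_1\cup\dots\cup K_r$ be an oriented link and let $\rho:\pi_1(\Sp^3-L)\to G$ be an epimorphism taking the meridians of $K_i$ into $X_i$. Under conjugation, $X$ is an $n$-quandle for a suitable $n$, and $\rho$ amounts to a surjection $Q_n(L)\to X$ (see \cite{J}). The action on $\Omega$ defines a $d$-fold branched cover $f:M\to \Sp^3$ with monodromy group $G$. We call $f$, or simply $M$, a {\it cover of type $X$}.

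\begin{definition}\rm
A subgroup of $G$ is {\it $X$-generated} if it is generated by those powers of elements of $X$ that lie in it. The type $X$ is {\it admissible} if it satisfies the following three conditions.
\begin{itemize}
\item[\bf A1.] $G$ is primitive and every element of $X$ has a fixed point.
\item[\bf A2.] The stabilizer $G_\omega$ of a point $\omega$ is $X$-generated.
\item[\bf A3.] Some element of $X$ has even order.
\end{itemize}
\end{definition}

Condition A2 is necessary for the existence of a simply connected cover of type $X$. Every primitive group that is not regular and whose point stabilizers have even order has an admissible type, consisting of all nontrivial elements with a fixed point. We also need a condition on $G$ alone, which is a form of the irreducibility studied by Mortimer \cite{Mr}.
\begin{itemize}
\item[\bf S.] For every field $F$, a $G$-submodule of $F^\Omega$ that contains a nonconstant vector contains every vector whose coordinates sum to zero.
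\end{itemize}

\begin{theorem}\label{main}
Let $X$ be an admissible type. Suppose that $G$ is $3$-transitive and satisfies {\rm S}, and that the stabilizer of an ordered pair of points is $X$-generated. Then every closed connected oriented $3$-manifold is a cover of type $X$.
\end{theorem}

\begin{corollary}\label{pgl}
For every prime power $q$, every closed connected oriented $3$-manifold is a $(q+1)$-fold branched cover of $\Sp^3$ with monodromy group $\PGL_2(q)$. The branch set may be taken to be a knot if $q$ is odd, and to have at most two components if $q$ is even. In particular, every simple group $\PSL_2(q)$ is a composition factor of the monodromy group of a cover $\Sp^3\to\Sp^3$ branched over a link.
\end{corollary}

For homology spheres, much less is required of the group.

\begin{theorem}\label{spheres}
Let $X$ be an admissible type and suppose that some element of $G$ has exactly one fixed point, as is the case whenever $G$ is $2$-transitive. If a homology sphere $M$ is a cover of type $X$, then so is every homology sphere with the same Rochlin invariant as $M$. In particular, some cover of type $X$ has finite fundamental group.
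\end{theorem}

The connected quandles of prime order $p$ are the Alexander quandles $X_{p,t}=\{u\mapsto tu+b \mid b\in\F_p\}$ with $t\ne 0,1$ (see \cite{EGS}). Each is a single conjugacy class in the group of permutations of $\F_p$ that it generates, so a cover of type $X_{p,t}$ is branched over a knot. The covers of type $X_{p,-1}$ are the $p$-fold irregular dihedral covers.

\begin{theorem}\label{dihedral}
Let $p$ be an odd prime. Every homology sphere is a cover of type $X_{p,-1}$. If $t\ne -1$, then no homology sphere is a cover of type $X_{p,t}$.
\end{theorem}

All of these rest on the next theorem, which concerns the $Y_k$-equivalence of Goussarov and Habiro.

\begin{theorem}\label{key}
Let $M$ be a cover of admissible type $X$ with $H^1(M;\Z/d)=0$, and let $k\ge\max(1,d-3)$. Then every manifold that is $Y_k$-equivalent to $M$ is a cover of type $X$.
\end{theorem}

We change a cover by doing surgery in the base on curves that lie in the kernel of $\rho$. This device is well known; see Kricker and Moskovich \cite{KM} for dihedral covers and Garoufalidis and Kricker \cite{GK} for its use with finite type invariants of cyclic covers. The difficulty is that one surgery in the base lifts to $d$ surgeries in the cover. We overcome it by constructing a clasper with a leaf for each unwanted sheet, chosen so that this leaf bounds a disk in that sheet.

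In Section 2 we show that the lifts of a loop to different sheets can be chosen independently. Section 3 contains the clasper construction and the proof of Theorem~\ref{key}. Theorems~\ref{spheres} and~\ref{dihedral} are proven in Section 4, and Theorem~\ref{main} and Corollary~\ref{pgl} in Section 5.

\section{Relating Loops in {\boldmath $\Sp^3-L$} to Loops in the Sheets}

Fix a cover $f:M\to\Sp^3$ of admissible type $X$. Let $M^\circ=M-f^{-1}(L)$, let $\pi=\pi_1(\Sp^3-L,*)$, and let $N$ be the kernel of $\rho$. We identify $\Omega$ with $f^{-1}(*)$, refer to its points as {\it sheets}, and name three of them $0$, $1$, and $2$. For $\gamma\in\pi$ we write $\omega\gamma$ for $\omega\rho(\gamma)$, and $\gamma_\omega$ for the lift of $\gamma$ that runs from $\omega$ to $\omega\gamma$. The stabilizer $\pi_\omega$ of $\omega$ in $\pi$ is $\pi_1(M^\circ,\omega)$.

Any conjugate of a meridian is again called a meridian. The kernel of $\pi_\omega\to\pi_1(M,\omega)$ is generated by the powers of meridians that lie in $\pi_\omega$. Since every element of $X$ is the image of a meridian, A2 says that
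\begin{equation}\label{A2}
\rho\big(\ker(\pi_\omega\to\pi_1(M,\omega))\big)=G_\omega .
\end{equation}

\begin{lemma}\label{separate}
If $\omega\ne\tau$, then some element of $X$ fixes $\tau$ and moves $\omega$. Hence $\pi_\omega$ and $\pi_\tau$ generate $\pi$.
\end{lemma}

\noindent{\bf Proof.} Let $B(\tau)$ be the set of points fixed by all elements of $X$ that fix $\tau$. If $\omega\in B(\tau)$, then $B(\omega)\subset B(\tau)$, and equality holds because these sets all have the same size. Thus they form a $G$-invariant partition of $\Omega$. By A1 they are proper subsets and therefore singletons. It follows that $G_\omega$ and $G_\tau$ are distinct maximal subgroups of $G$. \hfill$\square$

\medskip
We must keep track of framings as well as homotopy classes. Regard a framed knot as an annulus, and a crossing change as passing one part of an annulus through another. Fix a spin structure on $M$. The {\it parity} $s(J)\in\Z/2$ of a framed knot $J$ is zero if and only if the spin structure extends over a 2-handle attached along $J$. A full twist changes the parity, while a crossing change does not.

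The spin structure of $\Sp^3$ pulls back to $M^\circ$, where it differs from the chosen one by a class $\epsilon\in H^1(M^\circ;\Z/2)$. Thus if $\gamma$ is a framed knot of parity zero in $\Sp^3-L$ and $\gamma_\omega$ is closed, then $s(\gamma_\omega)=\epsilon(\gamma_\omega)$. The local model $\zeta\mapsto \zeta^k$ shows that $\epsilon$ takes the value $k-1$ on the meridian of a component of $f^{-1}(L)$ with branching index $k$.

Let $\Pi_\omega=\pi_1(M,\omega)\times\Z/2$ and let $z$ generate the second factor. A framed knot $J$ through $\omega$ has a {\it class} $(J,s(J))$ in $\Pi_\omega$. Define a homomorphism
$$\phi_\omega:\pi_\omega\to\Pi_\omega,\qquad \phi_\omega(\gamma)=(\gamma_\omega,\epsilon(\gamma_\omega)).$$
For $\gamma\in N$ and $\delta\in\pi$ we have
\begin{equation}\label{transport}
\phi_\omega(\delta\gamma\delta^{-1})=\delta_\omega\,\phi_{\omega\delta}(\gamma)\,\delta_\omega^{-1}.
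\end{equation}

By A3 there is a meridian $\mu$ such that $\rho(\mu)$ has even order $n$. Let $\Theta\subset\Omega$ be the union of the cycles of $\rho(\mu)$ whose length $k$ has $n/k$ odd. This set is not empty, and it omits the fixed points of $\rho(\mu)$. On a cycle of length $k$, the lift of $\mu^n$ is nullhomotopic in $M$, and $\epsilon$ takes the value $(k-1)n/k$ on it. Therefore
\begin{equation}\label{theta}
\phi_\omega(\mu^n)=z \ \text{ if } \omega\in\Theta,\qquad \phi_\omega(\mu^n)=1 \ \text{ if } \omega\notin\Theta .
\end{equation}

Each $\Pi_\omega$ has abelianization $A=H_1(M)\oplus\Z/2$, so the maps $\phi_\omega$ give a homomorphism $\Phi=(\Phi_\omega):N\to A^\Omega$. By \eqref{transport}, its image is invariant under $G$. Let $e_\omega$ denote the standard basis of $\Z^\Omega$ and let $V\subset\Z^\Omega$ consist of the vectors whose coordinates sum to zero. Then
\begin{equation}\label{sum}
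\Phi(N)\subset A\otimes V.
\end{equation}
To see this, consider the map $H_1(\Sp^3-L)\to A$ that takes a cycle to the class of its full preimage. It sends a meridian to $0$ or $z$ according as its image in $G$ is an even or odd permutation. The same then holds for every element of $\pi$, so the map vanishes on $N$.

\begin{definition}\rm
An {\it invariant class} is a nonzero class $c\in H^1(M;\F_p)$, for some prime $p$, such that $c(\gamma_\omega)$ is independent of $\omega$ for every $\gamma\in N$. The cover is {\it full} if $\Phi(N)=A\otimes V$.
\end{definition}

Since $d\ge3$, a full cover has no invariant class.

\begin{lemma}\label{independent}
Let $\Gamma$ be the image of $N$ in $\prod_\omega\Pi_\omega$.
\begin{itemize}
\item[\rm (a)] If $H^1(M;\Z/d)=0$, then there is no invariant class.
\item[\rm (b)] If there is no invariant class, then $\Gamma$ maps onto $\Pi_\omega\times\Pi_\tau$ whenever $\omega\neq\tau$.
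\item[\rm (c)] If $M$ is a homology sphere, then $\Gamma$ contains $\prod_\omega\pi_1(M,\omega)$.
\item[\rm (d)] If the cover is full, then $\Gamma$ contains every tuple whose coordinates sum to zero in $A$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} By \eqref{A2}, $N$ maps onto $\pi_1(M,\omega)$. By \eqref{transport} and \eqref{theta}, $\phi_\omega(N)$ contains $z$. Hence $\phi_\omega(N)=\Pi_\omega$. If $c$ is an invariant class, then \eqref{sum} now gives $dc=0$, so $p$ divides $d$. This proves (a).

Let $N_\omega$ be the kernel of $\phi_\omega$ on $N$. These subgroups are conjugate in $\pi$. For (b), we must show that $N'=N_\omega N_\tau$ is all of $N$.

{\bf Claim 1:} $N'$ is normal in $\pi$, and $\pi$ acts trivially on $N/N'$.

{\bf Proof:} The group $\pi_\omega$ acts on $N/N_\omega\cong\Pi_\omega$ by inner automorphisms, so it normalizes $N'$. The same is true of $\pi_\tau$. By Lemma~\ref{separate}, $N'$ is normal in $\pi$ and therefore contains every $N_\sigma$. Each meridian $\mu$ fixes some sheet $\sigma$, and then $\phi_\sigma(\mu)=1$. Thus $\mu$ acts trivially on $N/N_\sigma$ and hence on $N/N'$. The meridians generate $\pi$.

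{\bf Claim 2:} If $N'\ne N$, then there is an invariant class.

{\bf Proof:} By Claim 1, $N/N'$ is an abelian quotient of $\Pi_\omega$. So for some prime $p$ there is a nonzero map $c:A\to\F_p$ such that $c\circ\Phi_\omega$ factors through $N/N'$. By Claim 1 and \eqref{transport}, the map $c\circ\Phi_\sigma$ is the same for all $\sigma$. Now \eqref{theta} gives $c(z)=0$, so $c$ is an invariant class. This proves (b).

Write $\Pi^{[1]}=\Pi,\Pi^{[2]},\dots$ for the lower central series of a group $\Pi$, and regard $\Pi_\omega$ as a factor of the product.

{\bf Claim 3:} If there is no invariant class, then $\Gamma$ contains every $\Pi_\omega^{[d-1]}$.

{\bf Proof:} This is a standard property of subdirect products (see \cite{BHMS}). Given elements $g_\tau\in\Pi_\omega$ for $\tau\ne\omega$, use (b) to choose elements of $\Gamma$ with coordinate $g_\tau$ at $\omega$ and $1$ at $\tau$. Their iterated commutator is the iterated commutator of the $g_\tau$ at $\omega$, and is trivial elsewhere.

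Part (c) follows because $\pi_1(M)$ is then perfect. For (d), suppose that $j\ge2$ and that $\Gamma$ contains every $\Pi_\omega^{[j+1]}$. Given $g_1,\dots,g_j\in\Pi_0$, choose $u_1,\dots,u_j\in\Gamma$ whose images in $A\otimes V$ are $[g_1]\otimes(e_0-e_1)$ and $[g_i]\otimes(e_0-e_2)$ for $i\ge2$. Modulo the groups $\Pi_\omega^{[j+1]}$, the commutator $[u_1,\dots,u_j]$ equals $[g_1,\dots,g_j]$ at $0$ and is trivial elsewhere. So $\Gamma$ contains $\Pi_0^{[j]}$, and likewise every $\Pi_\omega^{[j]}$. By Claim 3 and downward induction, $\Gamma$ contains the commutator subgroup of the product, which gives (d). \hfill$\square$

\section{Surgery on a Single Sheet}

We begin by recalling what we need about claspers. The reader may consult \cite{Ha}, \cite{GGP}, and \cite{Ms} for details. A {\it tree clasper} $C$ of {\it degree} $k\ge1$ in a 3-manifold $M$ is an embedded surface made of a disk, called the {\it body}, and $k+2$ annuli, called the {\it leaves}. The body is a thickened tree with $k$ trivalent vertices, and the leaves are attached at its ends. There is an associated framed link in a regular neighborhood of $C$, and $M_C$ denotes the result of surgery on this link. Two manifolds are {\it $Y_k$-equivalent} if one is obtained from the other by a sequence of surgeries on tree claspers of degree $k$. This is an equivalence relation, and it becomes finer as $k$ increases.

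Suppose that a leaf bounds a disk that is otherwise disjoint from all the claspers under consideration. The leaf is {\it trivial} if it is $0$-framed with respect to the disk, and {\it special} if it is $(-1)$-framed. We use the following known results.
\begin{itemize}
\item[\bf C1.] Surgery on a tree clasper with a trivial leaf does not change a regular neighborhood of the clasper and the disk, relative to its boundary \cite{Ha}, \cite{GGP}.
\item[\bf C2.] A crossing change between leaves of two different tree claspers of degree $k$ does not change the $Y_{2k}$-class, and hence the $Y_{k+1}$-class, of the result of surgery \cite[Appendix A]{MM}.
\item[\bf C3.] Surgery on a tree clasper of degree $k\ge2$ with a special leaf does not change the $Y_{k+1}$-class \cite[Lemma A.5]{MM}.
\item[\bf C4.] Closed 3-manifolds are $Y_1$-equivalent if and only if their first homology groups are isomorphic by a map preserving the linking form \cite{Mt}. Homology spheres are $Y_2$-equivalent if and only if they have the same Rochlin invariant \cite{Ha}, \cite{Ms}.
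\end{itemize}

We add two elementary remarks. First, suppose that two tree claspers have the same body, containing the point $\omega$, and that corresponding leaves have the same class in $\Pi_\omega$. Then the claspers are related by isotopies and crossing changes among their leaves. Indeed, a generic homotopy matches the cores of the leaves, after which the framings differ by even integers, and a crossing change at a kink alters a framing by two. Each crossing change is described by a framed arc with its ends on the leaves: one pushes a finger along the arc and hooks it around the leaf at the far end. The result depends only on the isotopy class of the arc, whose ends may slide along the leaves.

Second, let $D\subset\Sp^3-L$ be a clasper or a framed link all of whose loops lie in $N$, and suppose that surgery on $D$ turns $\Sp^3$ into $\Sp^3$. The cover is trivial near $D$, so it extends over the surgered region. The meridians are unchanged, and so is the monodromy group because every loop can be pushed off $D$. Thus {\it surgery on $f^{-1}(D)$ turns $M$ into another cover of type $X$}.

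If $D$ is such a clasper and its body contains $*$, let $D_\omega$ denote its lift through $\omega$. An arc in $\Sp^3-L$ with ends on $D$ has a well-defined {\it monodromy} $h\in G$, and its lifts join $D_\omega$ to $D_{\omega h}$.

\begin{theorem}\label{single}
Let $M$ be a cover of admissible type $X$ with no invariant class, and let $C\subset M$ be a tree clasper with at least $d-1$ leaves. Then $M_C$ is a cover of type $X$.
\end{theorem}

\noindent{\bf Proof.} After an isotopy, the body of $C$ is the lift through $0$ of a small disk $\Delta$ containing $*$. Assign a sheet $\tau_j\ne0$ to the $j$-th leaf of $C$, using every sheet other than $0$ at least once. By Lemma~\ref{separate} there is a meridian $\mu_j$ that fixes $\tau_j$ and moves $0$. By Lemma~\ref{independent}(b) there is $\alpha_j\in N$ such that $\phi_{0\mu_j}(\alpha_j)=1$ and $\phi_0(\alpha_j)^{-1}$ is the class of the $j$-th leaf. Put
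$$\lambda_j=\mu_j\cdot(\alpha_j\mu_j^{-1}\alpha_j^{-1})\in N.$$
By \eqref{transport}, $\phi_0(\lambda_j)$ is the class of the $j$-th leaf of $C$.

The loop $\lambda_j$ is the product of a meridian and the inverse of a meridian, and these two meridians have the same image in $G$. It therefore bounds a disk $E_j$ made of two thin strips, each running from $\Delta$ to a small meridian disk of $L$. Choose the $E_j$ to be disjoint and attached to $\Delta$ at the ends of the tree, and let $\Sigma=\Delta\cup\bigcup_jE_j$. Let $D$ be the clasper whose body is $\Delta$ and whose leaves are collars of the curves $\partial E_j$ in $E_j$. These leaves have parity zero. Hence corresponding leaves of $D_0$ and $C$ have the same class, and $D_0$ can be turned into $C$ by isotopies and crossing changes.

{\bf Claim 1:} Any crossing change among the leaves of $D_0$ can be achieved, up to isotopy in $M$, by passing a strip of $\Sigma$ through a strip of $\Sigma$ in $\Sp^3-L$.

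{\bf Proof:} Let $R_j$ be a short rectangle running across the first strip of $E_j$. The $j$-th leaf of $D$ goes out along one side of $R_j$, circles $L$, and returns along the other side. Since $\mu_j$ moves $0$, the clasper $D_0$ meets exactly two lifts $R_j^+$ and $R_j^-$ of $R_j$, and it meets each of them along just one side.

Suppose that the crossing change is described by an arc $\widetilde\beta$ from the $i$-th leaf to the $j$-th leaf, where possibly $i=j$. Slide its ends to $R_i^+$ and $R_j^+$. We may isotope the interior of $\widetilde\beta$ off the surface $f^{-1}(\Sigma)$ without crossing $D_0$, because every component of $f^{-1}(\Sigma)-D_0$ reaches the boundary of this surface. (The component of $f^{-1}(E_j)$ that contains a leaf of $D_0$ has a second boundary circle, in the sheet $0\mu_j$.) By general position, $\beta=f(\widetilde\beta)$ is an embedded arc in $\Sp^3-L$.

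Push a finger of the whole strip at $R_i$ along $\beta$ and hook it around the whole strip at $R_j$. In $M$ this happens along each of the $d$ disjoint lifts of $\beta$. Along $\widetilde\beta$ it makes the desired crossing change. Any other lift changes $D_0$ by at most an isotopy, unless it joins $R_i^-$ to $R_j^-$.

If there is such a lift, we first alter $\beta$. By Lemma~\ref{separate} there is a meridian $\mu$, based at the initial point of $\beta$, that fixes the sheet of $R_i^+$ and moves the sheet of $R_i^-$. Push $\widetilde\beta$ across an unbranched component of $f^{-1}(L)$ so as to replace $\beta$ by $\mu\beta$. This is an isotopy of $\widetilde\beta$ in $M-D_0$, and the lift that starts on $R_i^-$ no longer ends on $R_j^-$.

\medskip
The moves in Claim 1 change the strips only by homotopies in $\Sp^3-L$, so they preserve the description of $\Sigma$ and can be repeated. We may therefore assume that $D_0$ is isotopic to $C$.

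{\bf Claim 2:} Surgery on $D$ turns $\Sp^3$ into $\Sp^3$, and surgery on $f^{-1}(D)$ turns $M$ into $M_C$.

{\bf Proof:} In $\Sp^3$ every leaf of $D$ is trivial, so the first statement follows from C1. Both points of $E_j\cap L$ have monodromy fixing $\tau_j$. Hence $E_j$ lifts homeomorphically to a disk in the sheet $\tau_j$, and this disk shows that the $j$-th leaf of $D_{\tau_j}$ is trivial. Thus every $D_\tau$ with $\tau\neq0$ has a trivial leaf. These claspers, together with their disks, are disjoint from one another and from $D_0$. By C1 they may all be deleted. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{key}.} A tree clasper of degree $k\ge d-3$ has at least $d-1$ leaves, and surgery on it does not change $H_1(M)$. Apply Lemma~\ref{independent}(a) and Theorem~\ref{single} to one clasper at a time. \hfill$\square$

\medskip
A clasper of low degree does not have enough leaves for this construction. We can nevertheless realize it up to an error of higher degree.

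\begin{lemma}\label{approximate}
Suppose that some element of $G$ has exactly one fixed point. Let $M$ be a cover of admissible type $X$ and let $C\subset M$ be a tree clasper of degree $k$. Assume either that the cover is full, or that $M$ is a homology sphere and $k\ge2$. Then some cover of type $X$ is $Y_{k+1}$-equivalent to $M_C$.
\end{lemma}

\noindent{\bf Proof.} Place the body of $C$ over $\Delta$ as before. We choose $\alpha_j\in N$ such that $\phi_0(\alpha_j)$ is the class of the $j$-th leaf of $C$. If the cover is full, Lemma~\ref{independent}(d) allows us to require that $\phi_\omega(\alpha_1)=1$ for $\omega\ne0,1$ and that $\phi_\omega(\alpha_2)=1$ for $\omega\ne0,2$. In the other case, Lemma~\ref{independent}(c) allows us to require that $\phi_\omega(\alpha_1)\in\{1,z\}$ for $\omega\ne0$. Let $D\subset\Sp^3-L$ be a clasper with body $\Delta$ whose leaves represent the $\alpha_j$ and have parity zero.

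{\bf Claim:} Any crossing change among the leaves of one lift $D_\omega$ can be achieved by a crossing change of $D$ in $\Sp^3-L$ that preserves the isotopy class in $M$ of each of the other lifts. Any crossing change of $D$ in $\Sp^3$ can be achieved by one in $\Sp^3-L$ that preserves the isotopy class of each lift.

{\bf Proof:} A crossing change along an arc with monodromy $h$ lifts to crossing changes between $D_\tau$ and $D_{\tau h}$ for all $\tau$. So it preserves the isotopy class of $D_\tau$ unless $h$ fixes $\tau$. An arc with both ends on $D_\omega$, in general position, projects to an arc with $h\in G_\omega$. By \eqref{A2}, pushing the arc across $f^{-1}(L)$ changes $h$ to any element of $G_\omega$ that we like. Choose one whose only fixed point is $\omega$. Similarly, pushing an arc in $\Sp^3$ across $L$ changes its monodromy to any element of $G$. Choose one with no fixed point, which exists by Jordan's theorem on transitive groups.

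\medskip
Apply the Claim to each sheet in turn, and then to the base. We can arrange that $D_0$ is isotopic to $C$, that each other lift, taken by itself, has a trivial or special leaf, and that $D$ has a trivial leaf in $\Sp^3$. Special leaves are not needed if the cover is full. Surgery on $f^{-1}(D)$ now gives a cover $M'$ of type $X$.

The lifts may still be linked with one another. Move them by isotopies, one at a time, until $D_0=C$ and each trivial or special leaf bounds a small disk missing all the other claspers. Since the bodies can be kept small, the lifts need only pass through each other at crossings of leaves. By C2 this preserves the $Y_{k+1}$-class of $M'$. By C1 and C3, so does deleting every lift but $D_0$. \hfill$\square$

\begin{theorem}\label{closed}
Suppose that some element of $G$ has exactly one fixed point, and let $M$ be a cover of admissible type $X$.
\begin{itemize}
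\item[\rm (a)] If every cover of type $X$ that is $Y_1$-equivalent to $M$ is full, then every manifold $Y_1$-equivalent to $M$ is a cover of type $X$.
\item[\rm (b)] If $M$ is a homology sphere, then every manifold $Y_2$-equivalent to $M$ is a cover of type $X$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} Let $\mathcal C$ be the set of manifolds that are $Y_1$-equivalent to $M$ and are covers of type $X$. In both cases none of these covers has an invariant class. By Theorem~\ref{single}, $\mathcal C$ is closed under $Y_k$-equivalence for large $k$. If $\mathcal C$ is closed under $Y_{k+1}$-equivalence, then Lemma~\ref{approximate} shows that it is closed under surgery on a tree clasper of degree $k$, provided that $k\ge1$ in case (a) and $k\ge2$ in case (b). The result follows by downward induction. \hfill$\square$

\section{Homology Spheres}

\noindent{\bf Proof of Theorem~\ref{spheres}.} The main assertion follows from Theorem~\ref{closed}(b) and C4. The two values of the Rochlin invariant are taken by $\Sp^3$ and the Poincar\'e sphere, both of which have finite fundamental group.

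Finally, let $G$ be 2-transitive and let $\chi(g)$ be the number of fixed points of $g$. The averages of $\chi$ and $\chi^2$ over $G$ are 1 and 2, so the average of $\chi(\chi-2)$ is zero. The identity contributes a positive term. Some other term is therefore negative, and there $\chi(g)=1$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{dihedral}.} The type $X_{p,-1}$ is admissible, and each reflection has exactly one fixed point. If a cover of this type is a homology sphere, then $A=\Z/2$, and the set $\Theta$ in \eqref{theta} is the complement of a point. Differences of translates of $\Phi(\mu^2)$ give all the elements $z\otimes(e_\omega-e_\tau)$, so the cover is full. By Theorem~\ref{closed}(a) and C4, it is enough to find one homology sphere that is a cover of this type.

Take a nontrivial $p$-coloring of the $(2,p)$-torus knot. The preimage of a 2-bridge sphere is a Heegaard surface with Euler characteristic $2p-4(p-1)/2=2$. Hence the cover is $\Sp^3$, as is well known.

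Now suppose that $t\ne0,\pm1$, so that $p\ge5$, and let $M$ be a cover of type $X_{p,t}$. We construct a nonzero class in $H^1(M;\F_p)$. (For earlier work on the homology of such covers, see \cite{CR}.) Write $u\gamma=t^{e(\gamma)}u+x(\gamma)$, where $e(\gamma)$ is the linking number with the knot. Then $t^{-e}x$ is a crossed homomorphism for the character $t^{-e}$, and it is not principal because $G$ fixes no point. By the symmetry of the Alexander polynomial, there is also a nonprincipal crossed homomorphism $y:\pi\to\F_p$ for the character $t^e$, so that
$$y(\gamma\delta)=y(\gamma)+t^{e(\gamma)}y(\delta).$$
The function $x(\gamma)y(\delta)$ is a 2-cocycle with trivial coefficients. Since $H^2(\pi;\F_p)=0$, there is a function $w$ with $w(\gamma\delta)=w(\gamma)+w(\delta)+x(\gamma)y(\delta)$. Put $c(u,\gamma)=y(\gamma)u+w(\gamma)$. Then
$$c(u,\gamma\delta)=c(u,\gamma)+c(u\gamma,\delta),$$
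so $c$ defines a class in $H^1(M^\circ;\F_p)$.

Let $\mu$ be a meridian and $u_0$ its fixed point. By adding a multiple of $e$ to $w$ we may assume that $c(u_0,\mu)=0$. The sum of $c(u,\mu)$ over a cycle of $\mu$ of length $k$ is then $k\,c(u_0,\mu)=0$. Thus the class extends over $M$.

If this class were zero, we would have $c(u,\gamma)=a(u\gamma)-a(u)$ for some polynomial $a$ of degree less than $p$. Taking $\gamma$ to act as $u\mapsto u+1$ shows that $a$ has degree at most two. Taking $\gamma=\mu$ and using $t^2\ne1$ shows that $a(u)=a_1u+a_0$. But then $y=a_1(t^e-1)$ is principal, a contradiction. \hfill$\square$

\medskip
The type $X_{5,2}$ is admissible and its group is 2-transitive. So Theorem~\ref{spheres} does need the existence of one homology sphere as a hypothesis, and not every admissible type for a 2-transitive group gives all 3-manifolds.

\section{Branched Covers With Prescribed Monodromy}

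We now prove Theorem~\ref{main}, and we assume its hypotheses until that proof is complete. Let $P_g$ be the permutation matrix of $g\in G$. Let $R=V\otimes V$ be the group of integer $\Omega\times\Omega$ matrices whose rows and columns all sum to zero.

\begin{lemma}\label{span}
The matrices $P_g-P_h$ span $R$.
\end{lemma}

\noindent{\bf Proof.} It suffices to prove this after tensoring with an algebraically closed field $F$. Write $V_F=V\otimes F$, and let $\overline V$ be its quotient by the constant vectors that it contains. By S, $\overline V$ is the only simple quotient of $V_F$. The simple modules for $G\times G$ are tensor products of simple modules for $G$, so the kernel of $V_F\otimes V_F\to\overline V\otimes\overline V$ is the only maximal $(G\times G)$-submodule of $R\otimes F$.

The span of the $P_g-P_h$ is a $(G\times G)$-submodule, and we need only show that its image in $\overline V\otimes\overline V$ is nonzero. The dot product identifies this space with ${\rm End}(\overline V)$, and the image of $P_g-P_1$ with $g-1$. But $G$ acts nontrivially on $\overline V$, since some element takes $e_0-e_1$ to $e_0-e_2$. \hfill$\square$

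\begin{lemma}\label{full}
Every cover of type $X$ is full.
\end{lemma}

\noindent{\bf Proof.} Suppose that some cover is not full. Then, for some prime $p$, there is a nonconstant tuple $(c_\omega)$ of maps $A\to\F_p$ such that $\sum_\omega c_\omega\circ\Phi_\omega=0$ on $N$. The tuples satisfying this equation form a $G$-module. By Lemma~\ref{span}, this module is preserved by multiplication by every matrix in $R$. So it contains $c\otimes(e_\omega-e_\tau)$ for all $\omega$ and $\tau$, where $c$ is a nonzero difference of two entries of our tuple. Thus $c\circ\Phi_\omega$ is independent of $\omega$. By \eqref{theta} we have $c(z)=0$, so $c$ is an invariant class.

Represent $c$ by a cocycle and let $c(\omega,\gamma)$ be its value on $\gamma_\omega$. For $\omega\ne\tau$, the function $c(\omega,\gamma)-c(\tau,\gamma)$ is a homomorphism on $\pi_\omega\cap\pi_\tau$. It vanishes on $N$ and on the powers of meridians in this group. Since $G_\omega\cap G_\tau$ is $X$-generated, it vanishes identically. Hence there is a function $b$ on ordered pairs of distinct sheets with
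$$b(\omega\gamma,\tau\gamma)-b(\omega,\tau)=c(\omega,\gamma)-c(\tau,\gamma)\quad\text{for all }\gamma\in\pi .$$
The expression $b(\omega,\tau)+b(\tau,\sigma)-b(\omega,\sigma)$ is invariant under $\pi$. By 3-transitivity it is constant on triples of distinct sheets, and after subtracting this constant from $b$ it is zero. It follows that $b(\omega,\tau)=-b(\tau,\omega)$, and then that $b(\omega,\tau)=a(\omega)-a(\tau)$ for some function $a$.

Now $c(\omega,\gamma)-a(\omega\gamma)+a(\omega)$ is independent of $\omega$, so it is a homomorphism $\pi\to\F_p$. It vanishes on each meridian, as we see by taking $\omega$ to be a fixed point. Thus it is zero and $c$ is a coboundary, a contradiction. \hfill$\square$

\medskip
By Theorem~\ref{closed}(a), it only remains to control homology.

\begin{lemma}\label{homology}
Let $M$ be a cover of type $X$ and let $M_J$ be the result of surgery on a framed knot $J\subset M$. Then some cover of type $X$ has the same first homology and linking form as $M_J$.
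\end{lemma}

\noindent{\bf Proof.} The spin manifold $M$ bounds a spin 4-manifold $W$ built from a 0-handle and 2-handles \cite{Ka}. Suppose that we attach more 2-handles to $W$. A homology class that runs once over the handle attached along a knot $K$, and over no other new handle, has square congruent to $s(K)$ modulo 2. It also defines a functional on $H_2(W)$. The functionals that arise form a coset of the image of $H_2(W)$, and this coset corresponds to $[K]$ in the cokernel $H_1(M)$. Choose such a class for $J$, with square $n$ and functional $\xi$.

Let $v=e_0-e_1$ and $w=e_0-e_2$, regarded as row vectors. Note that $v\cdot w=1$. By Lemma~\ref{full} there are $\alpha,\beta\in N$ with
$$\Phi(\alpha)=([J],n+1)\otimes v,\qquad \Phi(\beta)=z\otimes w.$$
Represent them by disjoint knots $a$ and $b$ in $\Sp^3-L$. After crossing changes, we may assume that $a\cup b$ is a Hopf link in $\Sp^3$ with linking number $1$. Give both components framing zero, so that surgery turns $\Sp^3$ into $\Sp^3$. Attach 2-handles to $W$ along all the lifts $a_\omega$ and $b_\omega$, obtaining $W'$. Then $\partial W'$ is a cover of type $X$.

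Choose classes ${\bf a}_\omega$ and ${\bf b}_\omega$ in $H_2(W')$ for these handles, with functionals $v_\omega\xi$ and $0$, respectively. Let $Q_{aa}$, $Q_{ab}$, and $Q_{bb}$ be the matrices $({\bf a}_\omega\cdot{\bf a}_\tau)$, $({\bf a}_\omega\cdot{\bf b}_\tau)$, and $({\bf b}_\omega\cdot{\bf b}_\tau)$.

{\bf Claim 1:} The classes may be chosen so that $Q_{aa}$, $Q_{bb}$, and $Q_{ab}-I$ lie in $R$.

{\bf Proof:} Take the preimage in $M$ of a Seifert surface for $a$ and cap it off with the cores of the handles. The resulting class ${\bf a}$ is orthogonal to $H_2(W)$. Its intersection numbers with ${\bf a}_\tau$ and ${\bf b}_\tau$ are the framing of $a$ and the linking number of $a$ with $b$, namely $0$ and $1$. Replace ${\bf a}_0$ by ${\bf a}-\sum_{\omega\ne0}{\bf a}_\omega$, which has the same functional. Then $\sum_\omega{\bf a}_\omega={\bf a}$. Do the same for $b$.

{\bf Claim 2:} We may change $a\cup b$, keeping it a 0-framed Hopf link in $\Sp^3$, so that
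$$Q_{aa}=(n+1)\,v^Tv,\qquad Q_{ab}=I,\qquad Q_{bb}=w^Tw.$$

{\bf Proof:} Take two parallel arcs from $a$ to $b$, and opposite crossing changes along them that cancel by an isotopy in $\Sp^3$. By pushing the arcs across $L$, give them any monodromies $g$ and $h$. The crossing changes still cancel in $\Sp^3$, but their lifts add $P_g-P_h$ to $Q_{ab}$ and alter no other intersection numbers. By Lemma~\ref{span} we can add any $Y\in R$ to $Q_{ab}$. Using arcs with both ends on one component, we can likewise add any $Y+Y^T$ to $Q_{aa}$ or to $Q_{bb}$.

The matrices $Y+Y^T$ are exactly the symmetric matrices in $R$ with even diagonal, as one sees by deleting row and column $0$. By the choice of $\alpha$ and $\beta$, the diagonals of $Q_{aa}$ and $Q_{bb}$ already have the required parities. The claim now follows from Claim 1.

{\bf Claim 3:} The intersection form of $W'$ is the sum of a unimodular form and the form of the manifold $W_J$ obtained from $W$ by attaching a handle along $J$.

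{\bf Proof:} For $x\in\Z^\Omega$ write ${\bf a}(x)=\sum x_\omega{\bf a}_\omega$, and define ${\bf b}(x)$ similarly. Since $v\cdot w=1$, we have $\Z^\Omega=v^\perp\oplus\Z w=w^\perp\oplus\Z v$, and the dot product pairs $v^\perp$ perfectly with $w^\perp$. By Claim 2, the subgroup ${\bf a}(v^\perp)\oplus{\bf b}(w^\perp)$ is unimodular, and its orthogonal complement is
$$H_2(W)\oplus\Z\,{\bf a}(w)\oplus\Z\,{\bf b}(v).$$
The class ${\bf b}(v)$ has square 1 and is orthogonal to $H_2(W)$ and to ${\bf a}(w)-{\bf b}(v)$. The latter class has square $n$ and functional $\xi$, as required.

\medskip
The intersection form of a simply connected 4-manifold presents the first homology and the linking form of its boundary, and a unimodular summand affects neither. Hence they are the same for $\partial W'$ and $\partial W_J=M_J$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{main}.} We first need one cover of type $X$. Take a trivial link with a component for each pair $(i,x)$ with $x\in X_i$, and send its meridian to $x$. Two components with the same index $i$ can be joined by an arc along which their meridians have the same image. The representation extends over an oriented band sum along this arc and remains onto $G$. Repeating this leaves one component for each $i$.

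Now let $M$ be any cover of type $X$ and let $J\subset M$ be a framed knot. By Lemma~\ref{homology} and C4, $M_J$ is $Y_1$-equivalent to a cover of type $X$. Since $G$ is 2-transitive, it has an element with exactly one fixed point. By Lemma~\ref{full} and Theorem~\ref{closed}(a), $M_J$ is itself a cover of type $X$. By the theorem of Lickorish and Wallace, every closed connected oriented 3-manifold is obtained from $M$ by a sequence of such surgeries. \hfill$\square$

\medskip
To apply the theorem we must verify condition S. The next lemma is known (compare \cite{Mr}), but its proof is short.

\begin{lemma}\label{S}
Condition {\rm S} holds for every $3$-transitive group $G$ with $\PSL_2(q)\subset G\subset {\rm P\Gamma L}_2(q)$, acting on $\F_q\cup\{\infty\}$. It also holds for any $3$-transitive group of degree $d\ge4$ such that $G_\omega$, acting on $\Omega-\{\omega\}$, satisfies {\rm S}.
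\end{lemma}

\noindent{\bf Proof.} We may take $F$ to be algebraically closed. Let $Z$ be a submodule containing a nonconstant vector $u$. By 2-transitivity, it is enough to find one vector $e_\omega-e_\tau$ with $\omega\ne\tau$ in $Z$.

In the first case, let $U$ be the group of translations of $\F_q$. We may assume that $u$ is not constant on $\F_q$. If $q\ne0$ in $F$, then $Z$ contains the line on which $U$ acts by some nontrivial character. The group $G_\infty$ is transitive on the nontrivial elements of $U$ and hence on its nontrivial characters. So $Z$ contains all these lines, and they span the vectors supported on $\F_q$ with sum zero. If $q=0$ in $F$, then the nonzero module $Z\cap V_F$ has a nonzero vector fixed by $U$. This must be a multiple of ${\bf 1}-e_\infty$, and we subtract a translate.

In the second case, choose $\omega$ so that $u$ is not constant on $\Omega-\{\omega\}$. For some $g\in G_\omega$, the vector $ug-u$ is not constant there either. For otherwise $u_\tau-u_\sigma$ would be the same for all ordered pairs of distinct points of $\Omega-\{\omega\}$, which forces $u$ to be constant on this set. Since $ug-u$ vanishes at $\omega$, we may apply S for $G_\omega$. \hfill$\square$

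\medskip
\noindent{\bf Proof of Corollary~\ref{pgl}.} The group $G=\PGL_2(q)$ is 3-transitive on $\F_q\cup\{\infty\}$ and satisfies S by Lemma~\ref{S}. For $q\ge3$, let $t$ generate $\F_q^*$ and let $X_1$ be the class of $u\mapsto tu$. This map generates the stabilizer of $0$ and $\infty$, and its conjugates $u\mapsto tu+b$ generate the stabilizer of $\infty$. It follows that $X_1$ generates $G$. If $q$ is odd, then the order $q-1$ is even, and the type $X_1$ satisfies the hypotheses of Theorem~\ref{main}. If $q\ge4$ is even, we add the class $X_2$ of the involution $u\mapsto u+1$. If $q=2$, we use $X_2$ alone. \hfill$\square$

\medskip
Starting from $A_5=\PGL_2(4)$ and $M_{10}\subset{\rm P\Gamma L}_2(9)$, Lemma~\ref{S} also gives condition S for the alternating groups $A_d$ with $d\ge5$ and for the Mathieu groups $M_{11}$ and $M_{12}$. Taking $X$ to consist of all nontrivial elements with a fixed point, we conclude that every closed connected oriented 3-manifold is a branched cover of $\Sp^3$ with any one of these as its monodromy group.

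We have not determined all the monodromy groups of covers $\Sp^3\to\Sp^3$, and we do not know whether every finite simple group occurs as a composition factor of one. For admissible types of 2-transitive groups, Theorem~\ref{spheres} shows that it would be enough to find a cover with trivial first homology.

\end{document}
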